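\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\sphere}{\mathrm{S}}
\newcommand{\KQ}{\mathrm{KQ}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\kq}{\mathrm{kq}}
\newcommand{\kw}{\mathrm{kw}}
\newcommand{\kgl}{\mathrm{kgl}}
\newcommand{\Sq}{\mathsf{Sq}}
\newcommand{\etop}{\eta_{\mathrm{top}}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\ttt}{\mathsf{t}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
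\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem*{mainthm}{Main Theorem}

\begin{document}
\title{The motivic stable stems modulo $\eta$-power torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which homotopy classes of the $\eta$-periodic motivic sphere come from the sphere itself. Over every field of characteristic not $2$, each periodic class in Milnor-Witt stem $m$ lifts to weight $m+1$, and this bound is optimal. If $-1$ is a sum of four squares, we compute the motivic stable stems modulo $\eta$-power torsion in all weights, up to one step of the fundamental ideal filtration when $4$ divides $m$. If $-1$ is a square, we obtain the entire ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sphere$ be the motivic sphere spectrum over a field $\kk$, and let $\pi_{m+n\alpha}\sphere$ be the group of stable maps from $(S^1)^{\wedge m}\wedge\mathbb{G}_m^{\wedge n}$ to $\sphere$. We call $m$ the \emph{stem} and $n$ the \emph{weight}. Write $\Gamma_\eta\subset\pi_\star\sphere$ for the ideal of classes killed by a power of the Hopf map $\eta\in\pi_\alpha\sphere$. Localization gives an inclusion of rings
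\[
  \pi_\star\sphere/\Gamma_\eta\hookrightarrow\pi_\star\eta^{-1}\sphere .
\]
The right side does not depend on the weight, but the left side does. In stem $0$, Morel's theorem \cite{Morel} identifies the inclusion with $I^{-n}\subset W(\kk)$. Here $I$ is the fundamental ideal of the Witt ring, and $I^r=W(\kk)$ for $r\le 0$.

The right side is well understood. It was computed over particular fields by Andrews-Miller \cite{AM}, Guillou-Isaksen \cite{GI} and Wilson \cite{Wilson}. Ormsby and R\"ondigs \cite[Theorem 4.8]{OR} proved that
\[
  \pi_\star\eta^{-1}\sphere\cong W(\kk)[\eta^{\pm1},\sigma,\mu]/(\sigma^2),\qquad |\sigma|=3+4\alpha,\quad|\mu|=4+5\alpha,
\]
when $\kk$ has finite cohomological dimension and characteristic not $2$, and $-1$ is a sum of four squares. Bachmann and Hopkins \cite{BH} then computed $\pi_\star\eta^{-1}\sphere$ over all fields of characteristic not $2$.

Less is known about the left side. Over $\CC$, after $2$-completion, it can be extracted from \cite{AM}. Over $\RR$, low stems are visible in the computations \cite{DI:low,BI}. For general fields, the best result we know is that the two sides agree when $2n>\max\{3m+5,4m\}$, a range in which $\Gamma_\eta$ also vanishes; see \cite[Theorem 5.5]{ORO} and \cite[Corollary 4.9]{OR}.

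In this paper we refine the theorems of Ormsby-R\"ondigs and Bachmann-Hopkins, which we use as input, by computing the left side. Put $k^M_*=K^M_*(\kk)/2\cong I^*/I^{*+1}$, and write ${}_aA$ for the $a$-torsion in a group $A$.

\begin{mainthm}[see Theorems \ref{thm:lift}, \ref{thm:upper} and \ref{thm:exact}]
Let $\kk$ be any field of characteristic not $2$.
\begin{enumerate}[(1)]
\item For all $n\ge m+1$,
\[
  \pi_{m+n\alpha}\sphere/\Gamma_\eta\cong\pi_{m+n\alpha}\eta^{-1}\sphere .
\]
If $n=m>0$ and $m\equiv 3\pmod 4$, the localization map is not onto over any such field.
\item Suppose that $-1$ is a sum of four squares in $\kk$, and let $m>0$. Then for all $n\in\ZZ$,
\[
  \pi_{m+n\alpha}\sphere/\Gamma_\eta\cong
  \begin{cases}
    I^{m+1-n}&\text{if }m\equiv3\pmod 4,\\
    0&\text{if }m\equiv1\text{ or }2\pmod 4.
  \end{cases}
\]
If $m\equiv 0\pmod 4$, this group is an ideal between $I^{m+1-n}$ and $I^{m-n}$. Its image $C_{m,n}\subset k^M_{m-n}$ contains the image of ${}_{4m}K^M_{m-n}(\kk)$.
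\item In (2), $C_{m,n}$ equals the image of ${}_{4m}K^M_{m-n}(\kk)$ if $-1$ is a square in $\kk$, or if $n\ge m-2$.
\end{enumerate}
\end{mainthm}

Thus the slope $2$ of the previously known range can be lowered to $1$, with the best possible intercept. For fields containing $\sqrt{-1}$, the theorem describes $\pi_\star\sphere/\Gamma_\eta$ completely as a subring of $W(\kk)[\eta^{\pm1},\sigma,\mu]/(\sigma^2)$. In stems divisible by $4$ this subring depends on torsion in Milnor $K$-theory, and not only on the filtered Witt ring.

We prove slightly more than is stated above. Theorem \ref{thm:lift} gives the exact image for $n\ge m-1$ over every field of characteristic not $2$, and Theorem \ref{thm:exact} proves (3) under a weaker condition on roots of unity. We do not determine $C_{m,n}$ for all fields in (2), and for fields outside (2) we have only a lower bound in small weights. We do not treat characteristic $2$, where the $2$-complete stems were recently computed in \cite{BH:char}.

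The lifts in (1) come from analogues of Adams's periodicity classes \cite{Adams}. In Section \ref{sec:sigma} we prove the relation $(8+4h)\sigma=0$, where $h$ is the hyperbolic plane. In Section \ref{sec:all} a squaring argument propagates this relation to all stems. Section \ref{sec:four} proves the upper bounds by analyzing the slice spectral sequence of hermitian $K$-theory.

\section{Hermitian $K$-theory and the annihilator of $\sigma$}\label{sec:sigma}

In this section we recall how hermitian $K$-theory detects periodic classes, and then prove the one low-dimensional relation that we need.

After inverting $2$, the spectrum $\eta^{-1}\sphere$ is a retract of $\sphere$, so localization is onto. \emph{From now on all spectra and groups are localized at $2$.} In particular, an element of $GW=GW(\kk)$ is a unit exactly when its rank is odd. We write $W=W(\kk)$, $\rho=[-1]$, $h=1+\langle-1\rangle$ and
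\[
  \lambda=8+4h\in GW .
\]
The element $\lambda$ has rank $16$ and Witt class $8$. For $\theta\in GW$, we denote the cofiber sequence of $\theta$ by $\sphere\xrightarrow{i}\sphere/\theta\xrightarrow{p}\Sigma\sphere$.

Let $\KQ$ be hermitian $K$-theory, with Bott element $\beta\in\pi_{4+4\alpha}\KQ$, and let $\kq$ be its very effective cover. Put $\KW=\eta^{-1}\KQ$ and $\kw=\eta^{-1}\kq$. We omit the weight from the homotopy groups of $\eta$-periodic spectra, so that $\pi_*\KW=W[\beta^{\pm1}]$.

\begin{theorem}[{\cite[Theorem 1.1 and (1.2)]{BH}}]\label{thm:BH}
There is a ring map $\psi^3\colon\KQ\to\KQ$ with $\psi^3\beta=9(1+h)^2\beta$. On $\kw$, the map $\psi^3-1$ factors through $\beta\colon\Sigma^4\kw\to\kw$, and the resulting sequence $\eta^{-1}\sphere\to\kw\to\Sigma^4\kw$ is a fiber sequence.
\end{theorem}

Define $L$ by the fiber sequence $\Sigma^{-1}\KQ\xrightarrow{\iota}L\to\KQ\xrightarrow{\psi^3-1}\KQ$, and lift the unit to a map $\sphere\to L$. This is a periodic version of the spectrum studied over $\RR$ in \cite{BIK}. Since $\pi_1\KW=0$, the lift is unique after inverting $\eta$. By Theorem \ref{thm:BH}, it induces $\pi_m\eta^{-1}\sphere\cong\pi_m\eta^{-1}L$ for $m\ge0$.

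For $j\geq 1$, write $(\psi^3-1)\beta^j=\lambda_j\beta^j$. Then $\lambda_j\in\ZZ_{(2)}[h]$ has rank $81^j-1$ and Witt class $9^j-1$, so it is a unit multiple of $j\lambda$. Hence
\[
  \pi_{4j-1}\eta^{-1}\sphere=W/8j\cdot\iota\beta^j,\qquad\pi_{4j}\eta^{-1}\sphere={}_{8j}W\cdot\beta^j,
\]
and the other positive stems vanish. We call the coefficient of $\iota\beta^j$ or $\beta^j$ the \emph{Witt image} of a class.

We also use the classical facts
\begin{equation}\label{eq:KQ}
  \pi_{-r\alpha}\KQ\cong K^{MW}_r(\kk),\qquad\pi_{-1-r\alpha}\KQ=0\qquad(r\le2).
\end{equation}
For the first see \cite[\S4]{AF}. The second is the vanishing of the odd Witt groups, of $GW^{[1]}_0$ and of $KSp_1$ for a field. It follows that $\pi_{4j-1+4j\alpha}L=GW/j\lambda\cdot\iota\beta^j$.

\begin{lemma}\label{lemma:de}
Let $x\in\pi_{4j+4j\alpha}(\sphere/j\lambda)$. Write the image of $x$ in $\KQ/j\lambda$ as $g\beta^j$, and the image of $p(x)$ in $L$ as $\iota(g'\beta^j)$, with $g,g'\in GW$. Then $g$ is a unit if and only if $g'$ is.
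\end{lemma}
\begin{proof}
Smash the sequence defining $L$ with the sequence defining $\sphere/j\lambda$. A chase in the resulting $3\times3$ diagram shows that $g'$ can be chosen with $j\lambda g'=\pm\lambda_jg$. Now compare ranks.
\end{proof}

Let $\nu\in\pi_{1+2\alpha}\sphere$ and $\sigma\in\pi_{3+4\alpha}\sphere$ be the Hopf elements \cite{DI:hopf}. The next lemma concerns the $H\FF_2$-based Adams filtration.

\begin{lemma}\label{lemma:adams}
Let $a\in\{1,2\}$ and $x\in K^{MW}_a(\kk)$. If $x\nu^3$ has Adams filtration at least $4$, then $x$ maps to zero in $k^M_a$. Also, $\nu^3\ne0$.
\end{lemma}
\begin{proof}
The elements $\tau,\tau_0,\tau_1,\dots$ generate a Hopf ideal in the dual motivic Steenrod algebra \cite{HKO}, with quotient $k^M_*[\xi_1,\xi_2,\dots]$. The cohomology of this quotient is $k^M_*$ tensored with the classical Adams $E_2$-page. The class $h_2=[\xi_1^2]$, which detects $\nu$, maps to the classical class $h_1$, whose cube is nonzero. So $\bar xh_2^3\ne0$ for every nonzero $\bar x\in k^M_*$.

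For $0\le a\le2$, a differential hitting $\bar xh_2^3$ would start in $\Ext^0$ or $\Ext^1$, in stem $4$ and weight $6-a\ge4$. There $\Ext^0$ vanishes. Filtering by degree in $k^M_*$ shows that $\Ext^1$ is a subquotient of $k^M_*[\tau]\{h_0,h_1,\dots\}$; see \cite{DI:ass}. For $l\ge1$ the class $h_l$ has stem $2^{l-1}-1$ and weight $2^{l-1}$, while $\tau$ has stem $1$ and weight $-1$. So every monomial in stem $4$ has weight at most $3$, and there is no such differential.
\end{proof}

We next recall the slices of the sphere. Put $N_{c,q}=\Ext_{BP_*BP}^{q-c,2q}(BP_*,BP_*)$. Then $s_q\sphere\simeq\bigvee_c\Sigma^{c+q\alpha}HN_{c,q}$, and $\eta$ acts by $\alpha_1\in N_{0,1}$ \cite[\S2]{RSO}. For any abelian group $A$,
\begin{equation}\label{eq:EM}
  \pi_{m+n\alpha}\Sigma^{c+q\alpha}HA=H^{q-n-(m-c),\,q-n}(\kk;A).
\end{equation}
This vanishes unless $q\ge n$ and $c\le m$. If $q=n$, it also vanishes for $c<m$.

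By \cite{AM}, the group $\alpha_1^{-1}N_{c,q}$ is zero for $c<0$ and $c=1$. Otherwise it is $\FF_2$, generated by an $\alpha_1$-power multiple of $1$ or of $\bar\alpha_{c+1}\in N_{c,c+1}$. Moreover $N_{c,q}\to\alpha_1^{-1}N_{c,q}$ is an isomorphism for $2q>3c+5$. The Novikov $E_2$-page through topological stem $10$ \cite[\S4.4]{Ravenel} supplies two further facts.
\begin{itemize}
\item $N_{3,4}=\ZZ/16\{\bar\alpha_4\}$ and $N_{4,4}=0$.
\item For $c\le3$ and $q\ge5$, the $\alpha_1$-power torsion consists of one copy of $\ZZ/2$ in $N_{3,5}$ and one in $N_{3,6}$. Multiplication by $\alpha_1$ takes the first onto the second.
\end{itemize}

The class $\sigma$ is detected by $\bar\alpha_4$. Its image in the cyclic module $\pi_3\eta^{-1}\sphere$ therefore does not lie in $I\cdot\pi_3\eta^{-1}\sphere$, which has higher slice filtration. So $\sigma$ maps to a generator of $\pi_3\eta^{-1}\sphere=W/8$, and hence of $\pi_{3+4\alpha}L=GW/\lambda$.

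\begin{theorem}\label{thm:sigma}
Over every field of characteristic not $2$, we have $\lambda\sigma=0$.
\end{theorem}
\begin{proof}
We may assume that $\kk$ is a prime field. The class $z=\lambda\sigma$ maps to zero in $L$ and in $\eta^{-1}\sphere$. Fix a large $e$, and let $\Gamma$ be the fiber of $\eta^e\colon\sphere\to\Sigma^{-e\alpha}\sphere$. Then $z$ lies in the image $A$ of $\pi_{3+4\alpha}\Gamma\to\pi_{3+4\alpha}\sphere$.

The finite cell spectrum $\Gamma$ is $\eta$-complete, so it is slice complete \cite[Theorem 3.50]{RSO}. Its slices are $s_q\Gamma\simeq\bigvee_c\Sigma^{c+q\alpha}HG_{c,q}$, where
\[
  0\to\coker(\alpha_1^e|N_{c+1,q})\to G_{c,q}\to\ker(\alpha_1^e|N_{c,q})\to0
\]
is exact. By the facts above, $G_{3,4}$ has order $16$. For $c\le3$ and $q\ge5$, the only nonzero groups are $G_{3,5}\cong G_{3,6}\cong\ZZ/2$. Also, $G_{4,q}=0$ for large $q$.

By \eqref{eq:EM}, the generator of $G_{3,5}$ survives to a class $\epsilon\in\pi_{3+5\alpha}\Gamma$, and $\pi_{3+6\alpha}\Gamma$ is generated by $\eta\epsilon$ and has order at most $2$. Since $\nu^3$ is nonzero and killed by $\eta$, it is the image of $\eta\epsilon$. The slice filtration $F^\bullet$ of $\pi_{3+4\alpha}\Gamma$ has the following form:
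\begin{itemize}
\item $F^4$ is the whole group, and $F^4/F^5$ injects into $G_{3,4}$;
\item $F^5/F^6$ is a quotient of $k^M_1\cdot\epsilon$, and $F^6/F^7$ is a quotient of $k^M_2\cdot\eta\epsilon$;
\item $F^7=0$.
\end{itemize}

Let $A'\subset A$ be the image of $F^5=K^{MW}_1\cdot\epsilon$. We claim that $z\in A'$. The group $\pi_{3+5\alpha}L=W/8$ has no $\eta$-power torsion, so $A'$ maps to zero in $\pi_{3+4\alpha}L$. It suffices to show that $A/A'\to GW/\lambda$ is injective. The image of this map contains $h$, because $h\sigma\in A$.

If $\kk=\QQ$, then $h$ has order $16$ in $GW/\lambda$, since a form of signature zero has even rank. As $|A/A'|\le16$, the map is injective. If $\kk$ is finite, then $h$ has order $8$. In this case $\bar\alpha_5$ survives the periodic slice spectral sequence \cite[Theorem 3.2]{OR}. So for large $e$ there is a class in $\pi_{4+(4+e)\alpha}\sphere$ detected by $\alpha_1^{e-1}\bar\alpha_5$. Its boundary in $\pi_{3+4\alpha}\Gamma$ is nonzero in $G_{3,4}$ and maps to zero in $A$. Thus $|A/A'|\le8$, and the map is again injective. This proves the claim.

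Now $z$ is the image of $x\epsilon$ for some $x\in K^{MW}_1$, and $\eta z=x\nu^3$. On the other hand, $z=2\cdot2\cdot(2+h)\cdot\sigma$ has Adams filtration at least $4$. By Lemma \ref{lemma:adams}, $x$ vanishes in $k^M_1$. Hence $x\epsilon\in F^6$, and $x\epsilon=x'\eta\epsilon$ for some $x'\in K^{MW}_2$. Then $z=x'\nu^3$, and the same lemma shows that $x'$ vanishes in $k^M_2$. So $x\epsilon\in F^7=0$.
\end{proof}

\section{Computations for all fields of characteristic not $2$}\label{sec:all}

We now construct periodicity classes on the Moore spectra $\sphere/j\lambda$ and use them to lift periodic classes. The first step adapts the admissible multiplications of Araki and Toda \cite{AT}. We write $\etop\in\pi_1\sphere$ for the topological Hopf map.

\begin{lemma}\label{lemma:moore}
Let $\theta=j\lambda$, $M=\sphere/\theta$ and $\delta=ip\colon M\to\Sigma M$. There is a pairing $\phi\colon M\wedge M\to M$ with two-sided unit $i$ such that $\delta\phi=p\wedge1+1\wedge p$.
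\end{lemma}
\begin{proof}
There is an exact symmetric monoidal functor from genuine $C_2$-spectra to motivic spectra which sends $[C_2]$ in the Burnside ring to $h$. Use the functor of \cite{HO} for $\kk(\sqrt{-1})/\kk$, or the underlying spectrum if $\sqrt{-1}\in\kk$. So we may work in $C_2$-spectra, with $\theta=j(8+4[C_2])$. There $\theta$ is not a zero divisor in $\pi_0\sphere$, and $2\pi_1\sphere=0$ by the tom Dieck splitting. Hence $\pi_0M=\pi_0\sphere/\theta$, and $i\colon\pi_1\sphere\to\pi_1M$ is an isomorphism.

Let $f\colon M\to\sphere/2\to M$ be the composite of maps of degrees $1$ and $\theta/2$ on the bottom cells. Twice the identity of $\sphere/2$ is $i\etop p$, and $\theta/2$ is divisible by $2$, so $2f=0$. Also $f-(\theta/2)\id_M=\xi p$ for some $\xi\in\pi_1M$, and $2\xi=0$. Therefore $\theta\cdot\id_M=0$, and there is a pairing $\phi$ with $\phi(i\wedge1)=\id$.

We have $\phi(1\wedge i)=\id+\xi'p$ for some $\xi'\in\pi_1M$. Extend $\xi'$ to a map $\Sigma M\to M$, and subtract from $\phi$ its composite with $p\wedge1$. Now $\phi$ has a two-sided unit.

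Put $D=\delta\phi-p\wedge1-1\wedge p$. Since $D(i\wedge1)=0$, we have $D=g(p\wedge1)$ for a self-map $g$ of $\Sigma M$. Since $D(1\wedge i)=0$, the restriction of $g$ to the bottom cell lies in $\theta\pi_0M=0$. So $D=\xi''(p\wedge p)$ with $\xi''\in\pi_1M$. Because $\theta\pi_1\sphere=0$, we can write $\xi''=\delta\zeta$ with $\zeta\in\pi_2M$. Replace $\phi$ by $\phi-\zeta(p\wedge p)$.
\end{proof}

\begin{theorem}\label{thm:periodic}
For every $j\ge1$ there is a class $\pp_j\in\pi_{4j+4j\alpha}(\sphere/j\lambda)$ whose image in $\KQ/j\lambda$ is $\beta^j$.
\end{theorem}
\begin{proof}
It suffices to find a class mapping to a unit multiple of $\beta^j$. For $j=1$, Theorem \ref{thm:sigma} gives a class $x$ with $p(x)=\sigma$, and Lemma \ref{lemma:de} applies.

Given $\pp_j$, its $l$-th power under $\phi$ maps to $\beta^{jl}$. If $l$ is odd, then $\sphere/jl\lambda\simeq\sphere/j\lambda$, so we obtain $\pp_{jl}$. It remains to construct $\pp_{2j}$.

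Put $x=\pp_j$ and $\theta=j\lambda$. The symmetry of $S^{4j+4j\alpha}\wedge S^{4j+4j\alpha}$ has degree $1$, so $(p\wedge1)(x\wedge x)=(1\wedge p)(x\wedge x)$. Call this class $a$. By Lemma \ref{lemma:moore}, $\delta(x^2)=2a$. Let $\kappa\colon\sphere/\theta\to\sphere/2$ be the reduction, which has degree $\theta/2$ on the top cell. Then
\[
  \kappa\delta(x^2)=2\kappa(a)=i\,\etop\,(\theta/2)\,p(a)=0 .
\]
The map $\kappa\delta$ is the boundary map of the cofiber sequence $\sphere/2\to\sphere/2\theta\to\sphere/\theta$. So $x^2$ lifts to $\sphere/2\theta$. By \eqref{eq:KQ}, a lift maps to $g\beta^{2j}$ with $g\equiv1\pmod\theta$, and $g$ is a unit.
\end{proof}

Let $J_{m,n}\subset\pi_m\eta^{-1}\sphere$ be the image of $\pi_{m+n\alpha}\sphere$. For $j\ge1$ and $r\in\ZZ$, let $T^r_j$ be the image of ${}_{j\lambda}K^{MW}_r(\kk)$ in $W$. Recall that $K^{MW}_r=K^M_r\times_{k^M_r}I^r$ \cite{Morel}. The element $\lambda$ acts as $16$ on the first factor and as $8$ on the second. Hence
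\[
  T^r_j=\{w\in I^r\mid 8jw=0\text{ and the class of $w$ in $k^M_r$ lifts to }{}_{16j}K^M_r(\kk)\}.
\]
In particular, $T^r_j={}_{8j}W$ for $r<0$ and $T^0_j={}_{8j}I$.

\begin{theorem}\label{thm:lift}
Let $\kk$ have characteristic not $2$, let $j\ge1$, and put $r=4j-n$. Then
\[
  J_{4j-1,n}\supset I^r\cdot\iota\beta^j\qquad\text{and}\qquad J_{4j,n}\supset T^r_j\cdot\beta^j,
\]
with equality if $r\le2$. In particular, part (1) of the Main Theorem holds.
\end{theorem}
\begin{proof}
By Lemma \ref{lemma:de}, the class $p(\pp_j)\in\pi_{4j-1+4j\alpha}\sphere$ maps to a unit multiple of $\iota\beta^j$. Its multiples by $K^{MW}_r$ give the first inclusion.

If $x\in{}_{j\lambda}K^{MW}_r$, choose $\tilde x\in\pi_{1-r\alpha}(\sphere/j\lambda)$ with $p(\tilde x)=x$, and form
\[
  p\,\phi(\pp_j\wedge\tilde x)\in\pi_{4j+n\alpha}\sphere .
\]
Since $\pp_j$ maps to $\beta^j$ and $\phi$ is unital, this class maps to $x\beta^j$ in $\KQ$. This gives the second inclusion.

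Let $r\le2$. By \eqref{eq:KQ}, $\pi_{4j-1+n\alpha}L$ consists of the classes $\iota(x\beta^j)$ with $x\in K^{MW}_r$. Likewise, the subgroup of $\pi_{4j+n\alpha}\KQ$ fixed by $\psi^3$ is ${}_{j\lambda}K^{MW}_r\cdot\beta^j$. This gives the reverse inclusions.

Finally, the condition $n\ge m+1$ means $r\le0$ for $m=4j-1$ and $r<0$ for $m=4j$. In both cases $J_{m,n}$ is the whole group. For $n=m=4j-1$, the image is $I\cdot\iota\beta^j$, which has index $2$. The stems $m\le0$ are covered by Morel's theorems.
\end{proof}

\section{Fields in which $-1$ is a sum of four squares}\label{sec:four}

Throughout this section, $-1$ is a sum of four squares in $\kk$. Then $8=0$ in $W$ and $\rho^3=0$ in $k^M_*$, while $8=4h$ and $\lambda=16$ in $GW$. We show that the lower bounds of Theorem \ref{thm:lift} are sharp, or within one step of it. The method is to represent the low slices of $\kq/h$ by classes which vanish after inverting $\eta$.

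\subsection*{The slice spectral sequence of $\kq/h$}
We use the following facts from \cite{ARO,RO}; see also \cite[Theorem 2.10]{OR}. The slice $s_q\kw$ is the sum of the spectra $\Sigma^{c+q\alpha}H\FF_2$ over even $c\ge0$. The slice $s_q\kq$ consists of the summands with $c<q$, together with $\Sigma^{q+q\alpha}H\ZZ$ if $q$ is even. The map $\kq\to\kw$ is given on summands by the identity and by reduction mod $2$. The slice filtration on $\pi_{4j+n\alpha}\KW=W$ is $F^q=I^{q-n}$.

Since $h\eta=0$, there is a splitting $\kw/h\simeq\kw\vee\Sigma\kw$. So an element of $E_1(\kw/h)$ in slice $q$ is a sequence $(y_c)_{c\ge0}$ in $\pi_\star H\FF_2=k^M_*[\tau]$, with the odd $c$ coming from $\Sigma\kw$. The first differential of $\kw$ gives
\begin{equation}\label{eq:d1}
  (d_1y)_c=\Sq^3\Sq^1y_{c-2}+
  \begin{cases}
    \Sq^2y_c+\tau y_{c+2}&\text{if }c\equiv0,1\pmod4,\\
    (\Sq^2+\rho\Sq^1)y_c&\text{if }c\equiv2,3\pmod4.
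  \end{cases}
\end{equation}
In stem $m$ and weight $n$, the entry $y_c$ lies in $k^M_a\tau^{m-c}$, where $a=q-n-m+c$. We call $a$ the \emph{Milnor degree}; it increases with $c$. For $x\in k^M_*$ we have
\[
  \Sq^1(x\tau^i)=i\rho x\tau^{i-1},\qquad\Sq^2(x\tau^i)=\tbinom i2\rho^2x\tau^{i-1},
\]
and $\Sq^3\Sq^1(x\tau^i)=0$ because $\rho^3=0$.

\begin{lemma}\label{lemma:lattice}
The map $E_1(\kq/h)\to E_1(\kw/h)$ is injective. In slice $q\geq 0$, its image consists of the sequences with $y_{q+1}=\Sq^1y_q$ and $y_c=0$ for $c>q+1$.
\end{lemma}
\begin{proof}
On slices, $h$ acts as $2$. So for some splitting of $s_q(\kw/h)$, the slice $s_q(\kq/h)$ is the sum of the summands with $c\le q$. The only nonzero weight zero operations on $H\FF_2$ are $1$ and $\Sq^1$. In our splitting, the image is therefore given by $y_{q+1}=\epsilon_q\Sq^1y_q$ and $y_c=0$ for $c>q+1$, for some $\epsilon_q\in\FF_2$.

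Apply $d_1$ to the summand $c=q$ of $s_q(\kq/h)$. By \eqref{eq:d1}, the components in positions $q+1$ and $q+2$ are the operations $\epsilon_q\Sq^2\Sq^1$ and $\Sq^3\Sq^1$. The result factors through $s_{q+1}(\kq/h)$. Hence $\Sq^3\Sq^1=\epsilon_q\epsilon_{q+1}\Sq^3\Sq^1$ in the Steenrod algebra, and $\epsilon_q=1$.
\end{proof}

\begin{lemma}\label{lemma:cycles}
Let $m\in\{4j-1,4j\}$, and let $y\in E_1(\kq/h)$ be a $d_1$-cycle in stem $m$ and slice $q$.
\begin{enumerate}[(a)]
\item If $m=4j-1$ and $q\ge4j$, then $y$ is a boundary.
\item Let $q=4l+s<4j$ with $0\le s\le3$, and put $i=m-4l$. After adding a boundary, we have $y_c=0$ for $c<4l$, and also $y_{4l}=0$ if $s=3$. Such a cycle is determined by $y_{4l}=x\tau^i$ and $y_{4l+1}=x'\tau^{i-1}$. These satisfy the following conditions.
\begin{center}
\begin{tabular}{ccc}
\toprule
&$i\equiv3\pmod4$&$i\equiv0\pmod4$\\
\midrule
$s=0$&$\rho^2x=0,\ x'=\rho x$&$x'=0$\\
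$s=1$&$\rho^2x=0,\ \rho^2x'=0$&$\rho x'=0$\\
$s=2$&$\rho^2x'=0$&$\rho^2x'=0$\\
$s=3$&$x=0$&$x=0$\\
\bottomrule
\end{tabular}
\end{center}
\end{enumerate}
\end{lemma}
\begin{proof}
Call $c$ \emph{free} if $c\equiv0,1\pmod4$. By \eqref{eq:d1}, a cycle satisfies $\tau y_{c+2}=\Sq^2y_c$ for free $c$, so it is determined by its free entries.

Suppose that $c$ is free, $c\le q-3$ and $c<m$. Then $y_c=\tau y'$ for some $y'$. Define $z$ in slice $q-1$ by $z_{c+2}=y'$, together with $z_{c+3}=\Sq^1y'$ if $c+2=q-1$. By Lemma \ref{lemma:lattice}, $z\in E_1(\kq/h)$. Adding $d_1z$ clears $y_c$ and changes only later entries. We can thus clear all such entries in increasing order. In case (a), no free entries remain.

In case (b), the remaining free entries are $y_{4l}$, $y_{4l+1}$ and, if $s=3$, the entry $y_{4l+4}=\Sq^1y_{4l+3}$. Since $\binom{i-1}{2}$ is odd,
\[
  y_{4l+2}=\tbinom i2\rho^2x\tau^{i-2},\qquad y_{4l+3}=\rho^2x'\tau^{i-3}.
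\]
Both are killed by $\Sq^1$, because $\rho^3=0$. The table now follows from Lemma \ref{lemma:lattice}.
\end{proof}

\subsection*{Representing the cycles}
The element $h^2=2h$ acts as zero on $\sphere/h$, so there is a unital pairing $\sphere/2h\wedge\sphere/h\to\sphere/h$. Every class in $\pi_\star(\sphere/2h)$ thus acts on $X/h$, naturally in $X$. So does every class in $\pi_\star(\sphere/8)$ or $\pi_\star(\sphere/16)$, because $2h$ divides $8$. The class $\pp=\pp_1$ acts on $\kq/h$ as $\beta$.

We say that a class has \emph{symbol} $\tau^a\eta^b\beta^c$ if it has slice filtration $b+4c$ and, over an algebraic closure $\bar\kk$, acts on $E_1(\kq/h)$ as this monomial. Note that the part of an $E_1$-term in Milnor degree $0$ can be computed over $\bar\kk$.

\begin{lemma}\label{lemma:operators}\leavevmode
\begin{enumerate}[(a)]
\item The class $\etop$ has symbol $\tau\eta$, and acts as zero on $\eta^{-1}\sphere/h$.
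\item There is a class $\bb\in\pi_8(\sphere/16)$ with symbol $\tau^4\beta$ which acts as zero on $\kw/h$.
\item If $-1$ is a sum of two squares, there is a class $\ttt_2\in\pi_{2-2\alpha}(\sphere/8)$ with symbol $\tau^2$. It acts as zero on $\eta^{-1}\sphere/h$.
\item If $-1$ is a square, there is a class $\ttt_1\in\pi_{1-\alpha}(\sphere/4)$ with symbol $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vanishing statements in (a) and (c) hold because $\pi_1\eta^{-1}\sphere=\pi_2\eta^{-1}\sphere=0$. The symbol of $\etop$ is standard \cite{RSO}. For (d), take a lift of $[\sqrt{-1}]\in{}_4K^{MW}_1$.

For (b), let $\bb$ be the constant class given by Adams's element of $\pi_8(\sphere/16)$ in topology \cite{Adams}. By \eqref{eq:EM}, $\pi_8s_q(\sphere/16)=0$ for $q\le3$, so $\bb$ has filtration $4$. Adams's element maps to a generator of $\pi_8(ku/16)$, which is $K_8(\bar\kk;\ZZ/16)$ by Suslin's rigidity theorem. This identifies the symbol.

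It remains to show that $\bb$ vanishes in $\pi_8(\kw/16)=W/16$. Over $\FF_\ell$ ($\ell$ odd) and over every $\QQ_\ell$, the spectrum $\kw/16$ splits, and the image of $\bb$ lies in $I^4=0$. A class in $W(\QQ)$ which vanishes over every $\QQ_\ell$ lies in $I^3(\QQ)=8\ZZ$, by the Hasse principle and Hilbert reciprocity. So $\bb$ also vanishes over $\kk$ in characteristic $0$.

For (c), we may replace $\kk$ by a subfield generated by $a,b$ with $a^2+b^2=-1$. This field has $2$-cohomological dimension at most $3$, so $K^{MW}_4(\kk)/8=0$. The quaternion group $Q_8$ embeds in $SL_2(\kk)$ and acts freely on $\mathbb{A}^2\smallsetminus0$. Hence $c_2$ of this representation generates $H^4(Q_8;\FF_2)$ over $\bar\kk$.

The $2$-local spectrum $\Sigma^\infty BSL_2(\FF_3)$ is a summand of $\Sigma^\infty BQ_8$, and its first nonzero homology group is $H_3=\ZZ/8$. So there is a map $\Sigma^3\sphere/8\to\Sigma^\infty BQ_8$ which is an isomorphism on $H_3$. Compose it with $BQ_8\to BSL_2\simeq\HP^\infty$. The quotient $\HP^\infty/\HP^1$ has bottom cell $S^{4+4\alpha}$, and its other cells are $6$-connective. The obstruction to lifting our map to $\HP^1=S^{2+2\alpha}$ therefore lies in $K^{MW}_4(\kk)/8=0$. Let $\ttt_2$ be the dual of a lift. Its mod $2$ Hurewicz image is the pullback of $c_2$, which is $\tau^2$.
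\end{proof}

\begin{prop}\label{prop:generate}
Suppose that $\kk$ is finitely generated. Let $r\ge0$, $j\ge r+1$ and $n=4j-r$.
\begin{enumerate}[(a)]
\item Every element of $\pi_{4j-1+n\alpha}(\kq/h)$ is the image of an $\eta$-power torsion element of $\pi_{4j-1+n\alpha}(\sphere/h)$.
\item The image of $\pi_{4j+n\alpha}(\kq/h)$ in $\pi_{4j}(\kw/h)=W$ lies in $I^r$.
\end{enumerate}
\end{prop}
\begin{proof}
The field $\kk$ has finite $2$-cohomological dimension, and $2$ and $\rho$ act nilpotently on $\kq/h$. So its slice spectral sequence converges \cite[\S5]{BEO}, and in each bidegree only finitely many slices contribute. By Lemma \ref{lemma:cycles}(a), classes of filtration at least $4j$ vanish in stem $4j-1$. In stem $4j$ they map into $I^r$.

Call a class \emph{good} if it has the property asserted in (a) or (b), according to its stem. By induction on the slice $q<4j$, it suffices to represent each cycle in Lemma \ref{lemma:cycles}(b) by a good class.

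Let $\tilde\rho\in\pi_{1-\alpha}(\sphere/h)$ and $\tilde\eta\in\pi_{1+\alpha}(\sphere/h)$ be lifts of $\rho$ and $\eta$. The first nonzero entries of their leading terms are $y_0=\tau$ in slice $0$ and $y_1=1$ in slice $1$.

We need one more class. The sequence with $y_1=\tau^3$, $y_3=\rho^2\tau$ and no other entries is a cycle in slice $3$, stem $4$ and weight $0$. By Lemma \ref{lemma:cycles}(a) with $j=1$, it survives to a class $g\in\pi_4(\kq/h)$. Its even entries vanish, so the Witt image of $g$ lies in $I^4$.

In the notation of Lemma \ref{lemma:cycles}(b), put $t=j-l-1$, so that $i=4t+3$ or $i=4t+4$. Milnor degrees are nonnegative, so a nonzero cycle has $4(j-l)\le r+1$. In particular $l\ge t+1$. Put $B=\bb^t\pp^{l-t}$ and $B'=\bb^{t+1}\pp^{l-t-1}$, and consider the following classes.
\begin{center}
\begin{tabular}{ccccc}
\toprule
&\multicolumn{2}{c}{$i=4t+3$}&\multicolumn{2}{c}{$i=4t+4$}\\
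&for $x$&for $x'$&for $x$&for $x'$\\
\midrule
$s=0$&$B\ttt_2\tilde\rho$&&$B'$&\\
$s=1$&$B\eta\ttt_2\tilde\rho$&$B\ttt_2\tilde\eta$&$B'\eta$&$B\ttt_1^3\tilde\eta$\\
$s=2$&$B\etop^2\tilde\rho$&$B\eta\ttt_2\tilde\eta$&$B'\eta^2$&$B\etop\ttt_2\tilde\eta$\\
$s=3$&&$B\etop^2\tilde\eta$&&$Bg$\\
\bottomrule
\end{tabular}
\end{center}
Each has filtration $q=4l+s$. By Lemma \ref{lemma:operators}, the first nonzero entry of its leading term is $y_{4l}=\tau^i$ in the columns for $x$, and $y_{4l+1}=\tau^{i-1}$ in the columns for $x'$.

The classes with $i=4t+3$ are $\eta$-power torsion classes of $\sphere/h$. The classes with $i=4t+4$ vanish in $\kw/h$, except possibly $Bg$ when $t=0$. For $\ttt_1^3\tilde\eta$, this holds because $\ttt_1\tilde\eta$ lies in stem $2$. When $t=0$, the class $Bg$ has weight $4j-4$ and Witt image in $I^4$. Hence all $K^{MW}_*$-multiples of the listed classes which lie in weight $n$ are good.

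A class involving $\ttt_e$ is defined only over fields in which $\rho^e=0$ in $k^M_*$. In exactly these cases, Lemma \ref{lemma:cycles} shows that the coefficient $x$ or $x'$ is killed by $\rho^e$. Such a coefficient is a sum of norms from finite separable extensions in which $\rho^e=0$. For $e=1$ this is the exact sequence of a quadratic extension. For $e=2$ it is \cite[Theorem 2.1]{OVV} in characteristic $0$, and it is vacuous in odd characteristic. Transfers are natural in the spectrum, and they induce the norm on motivic cohomology. So we form the required multiples over these extensions and transfer them to $\kk$. The results vanish after inverting $\eta$ and are good.

Given a cycle, we can therefore subtract the leading term of a good class to arrange $x=0$. What remains is again a cycle of the form in Lemma \ref{lemma:cycles}(b). A second subtraction arranges $x'=0$, and then the cycle is zero.
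\end{proof}

\begin{theorem}\label{thm:upper}
Suppose that $-1$ is a sum of four squares in $\kk$, and put $r=4j-n$ with $j\geq1$. Then
\[
  J_{4j-1,n}=I^r\cdot\iota\beta^j\qquad\text{and}\qquad T^r_j\cdot\beta^j\subset J_{4j,n}\subset I^r\cdot\beta^j .
\]
Since $T^r_j\supset I^{r+1}$, part (2) of the Main Theorem holds.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:lift}, only the upper bounds for $r\ge0$ remain. Any class is defined over a finitely generated subfield in which $-1$ is a sum of four squares, so we may assume that $\kk$ is finitely generated.

Since $8=0$ in $W$, we have $\pi_{4j}(\KW/h)=W\beta^j$ and $\pi_{4j-1}(\eta^{-1}L/h)=W\iota\beta^j$. So the Witt image of a class can be read from its reduction $y\in\pi_\star(\sphere/h)$. Acting by $\pp$ raises $j$ by one and preserves $r$ and the Witt image. We may thus assume that $j\ge r+1$. Then $n>0$, and $\kq/h\to\KQ/h$ is an isomorphism on $\pi_{4j+n\alpha}$.

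In stem $4j$, apply Proposition \ref{prop:generate}(b). In stem $4j-1$, Proposition \ref{prop:generate}(a) allows us to subtract an $\eta$-power torsion class so that $y$ vanishes in $\KQ/h$. The image of $y$ in $L/h$ is then $\iota y'$ with $y'\in\pi_{4j+n\alpha}(\KQ/h)$. The classes $y$ and $y'$ have the same Witt image, and it lies in $I^r$ by Proposition \ref{prop:generate}(b).
\end{proof}

\subsection*{Stems divisible by four}
The last step uses a descent lemma of a kind due to Kahn \cite{Kahn}. We include the short proof.

\begin{lemma}\label{lemma:kahn}
Let $N\ge3$ and $\kk'=\kk(\mu_{2^N})$. Suppose that $G=\operatorname{Gal}(\kk'/\kk)\subset(\ZZ/2^N)^\times$ does not contain $-1$. Then $K^M_r(\kk)/2^N\to K^M_r(\kk')/2^N$ is injective for all $r\ge1$.
\end{lemma}
\begin{proof}
We may assume that $G\ne1$. The hypothesis implies that $G$ is cyclic, generated by an integer $g$ such that $g^{|G|}-1$ has $2$-adic valuation exactly $N$. So $M=\mu_{2^N}$ is the cokernel of an injective endomorphism of $P=\ZZ_{(2)}[G]$, and is cohomologically trivial. The cokernel $M'$ of the canonical map $M\to M\otimes P$ is then also cohomologically trivial. It has a free resolution $0\to P_1\to P_0\to M'\to0$, and $P_0\to M'$ factors through $M\otimes P$.

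Tensor with the \'etale motivic complex $\ZZ_{(2)}(r-1)$. We have $H^r(\kk,P_1(r-1))=0$ by Hilbert's Theorem 90 in weight $r-1$ \cite{Voevodsky}. So $H^{r-1}(\kk,(M\otimes P)(r-1))$ surjects onto $H^{r-1}(\kk,M'(r-1))$. It follows that $H^r(\kk,M(r-1))\to H^r(\kk',M(r-1))$ is injective. By the norm residue isomorphism, this is the map in the statement.
\end{proof}

\begin{theorem}\label{thm:exact}
Suppose that $-1$ is a sum of four squares in $\kk$. Let $2^N$ be the $2$-part of $32j$, and suppose that $-1\notin\operatorname{Gal}(\kk(\mu_{2^N})/\kk)$. Then $J_{4j,n}=T^{4j-n}_j\cdot\beta^j$ for all $n$. The condition on the Galois group holds whenever $\sqrt{-1}\in\kk$.
\end{theorem}
\begin{proof}
Put $r=4j-n$; by Theorem \ref{thm:lift} we may assume that $r\ge1$. Let $y\in\pi_{4j+n\alpha}\sphere$. Its Witt image $w$ lies in $I^r$ by Theorem \ref{thm:upper}. Choose $x\in K^M_r(\kk)$ representing $w$ modulo $I^{r+1}$. It suffices to prove that $16jx=32jx_1$ for some $x_1$, since then $x-2x_1$ is killed by $16j$. By Lemma \ref{lemma:kahn}, we may assume that $\kk$ contains a primitive $2^N$-th root of unity $\zeta$.

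Lift $[\zeta]$ to a class in $\pi_{1-\alpha}(\sphere/2^N)$, and let $Y$ be the cofiber of the resulting self-map of $\sphere/2^N$. By the norm residue isomorphism,
\[
  \pi_\star(H\ZZ\wedge Y)=K^M_*/2^N\qquad\text{and}\qquad\pi_\star(H\FF_2\wedge Y)=k^M_*\{1,u\}.
\]
The first group lies in stem $0$. The class $u$ lies in stem $1$ and comes from the top cell of $\sphere/2^N$.

Filter $\kq\wedge Y$, $\kw\wedge Y$ and $\kgl\wedge Y$ by the slice tower of the first factor. Here $\kgl$ is effective algebraic $K$-theory, with Bott element $v_1$. For $q<4j$, the spectrum $s_q\kq\wedge Y$ has no homotopy in stem $4j$. So the image of $y$ in $\kq\wedge Y$ has filtration at least $4j$, with leading term $x'\beta^j$ for some $x'\in K^M_r/2^N$.

First map to $\kgl\wedge Y$. We have $s_q\kgl=\Sigma^{q+q\alpha}H\ZZ$, and $f_q\kgl$ is $q$-connective. Hence
\[
  \pi_{4j+n\alpha}(\kgl\wedge Y)=K^M_r/2^N\cdot v_1^{4j},
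\]
and $y$ maps to $x'v_1^{4j}$. The Adams operation $\psi^3$ acts on this group as $3^{4j}$, and it fixes classes from the sphere. Therefore $16jx'=0$.

Next map to $\kw\wedge Y$. There the image of $y$ has both $x\beta^j$ and $x'\beta^j$, reduced mod $2$, as leading terms in slice $4j$. They can differ only by differentials from stem $4j+1$. In that stem, the $E_1$-page consists of the $k^M_*$-multiples of $u\beta^j$ in the various slices. These are permanent cycles, since they are represented in $\kw/2^N\simeq\kw\vee\Sigma\kw$. So $x\equiv x'\pmod2$, and $16jx=16jx'=0$ in $K^M_r/2^N$.
\end{proof}

Together with the case $r\le2$ of Theorem \ref{thm:lift}, this proves part (3) of the Main Theorem. The condition on the Galois group enters only through Lemma \ref{lemma:kahn}, which can fail without it, as in the special case of the Grunwald-Wang theorem. We expect that this is a limitation of the method.

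\begin{conjecture}
The equality $J_{4j,n}=T^{4j-n}_j\cdot\beta^j$ holds over every field of characteristic not $2$ in which $-1$ is a sum of four squares.
\end{conjecture}

\begin{thebibliography}{99}
\bibitem{Adams} J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology 5 (1966).
\bibitem{ARO} A.~Ananyevskiy, O.~R\"ondigs and P.~A. {\O}stv{\ae}r, \emph{On very effective hermitian $K$-theory}, Math. Z. 294 (2020).
\bibitem{AM} M.~Andrews and H.~Miller, \emph{Inverting the Hopf map}, J. Topol. 10 (2017).
\bibitem{AT} S.~Araki and H.~Toda, \emph{Multiplicative structures in mod $q$ cohomology theories. I}, Osaka J. Math. 2 (1965).
\bibitem{AF} A.~Asok and J.~Fasel, \emph{An explicit $KO$-degree map and applications}, J. Topol. 10 (2017).
\bibitem{BEO} T.~Bachmann, E.~Elmanto and P.~A. {\O}stv{\ae}r, \emph{Stable motivic invariants are eventually \'etale local}, arXiv:2003.04006.
\bibitem{BH} T.~Bachmann and M.~J. Hopkins, \emph{$\eta$-periodic motivic stable homotopy theory over fields}, arXiv:2005.06778.
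\bibitem{BH:char} T.~Bachmann and M.~J. Hopkins, \emph{Motivic Eilenberg--Mac Lane spaces at the characteristic}, arXiv:2611.02320.
\bibitem{BI} E.~Belmont and D.~C. Isaksen, \emph{$\RR$-motivic stable stems}, J. Topol. 15 (2022).
\bibitem{BIK} E.~Belmont, D.~C. Isaksen and H.~J. Kong, \emph{$\RR$-motivic $v_1$-periodic homotopy}, Pacific J. Math. 330 (2024).
\bibitem{DI:ass} D.~Dugger and D.~C. Isaksen, \emph{The motivic Adams spectral sequence}, Geom. Topol. 14 (2010).
\bibitem{DI:hopf} D.~Dugger and D.~C. Isaksen, \emph{Motivic Hopf elements and relations}, New York J. Math. 19 (2013).
\bibitem{DI:low} D.~Dugger and D.~C. Isaksen, \emph{Low-dimensional Milnor-Witt stems over $\RR$}, Ann. K-Theory 2 (2017).
\bibitem{GI} B.~J. Guillou and D.~C. Isaksen, \emph{The $\eta$-inverted $\RR$-motivic sphere}, Algebr. Geom. Topol. 16 (2016).
\bibitem{HO} J.~Heller and K.~Ormsby, \emph{Galois equivariance and stable motivic homotopy theory}, Trans. Amer. Math. Soc. 368 (2016).
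\bibitem{HKO} M.~Hoyois, S.~Kelly and P.~A. {\O}stv{\ae}r, \emph{The motivic Steenrod algebra in positive characteristic}, J. Eur. Math. Soc. 19 (2017).
\bibitem{Kahn} B.~Kahn, \emph{Deux th\'eor\`emes de comparaison en cohomologie \'etale; applications}, Duke Math. J. 69 (1993).
\bibitem{Morel} F.~Morel, \emph{$\mathbb{A}^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.
\bibitem{OVV} D.~Orlov, A.~Vishik and V.~Voevodsky, \emph{An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. 165 (2007).
\bibitem{OR} K.~Ormsby and O.~R\"ondigs, \emph{The homotopy groups of the $\eta$-periodic motivic sphere spectrum}, arXiv:1906.11670.
\bibitem{ORO} K.~Ormsby, O.~R\"ondigs and P.~A. {\O}stv{\ae}r, \emph{Vanishing in stable motivic homotopy sheaves}, Forum Math. Sigma 6 (2018).
\bibitem{Ravenel} D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, 2nd ed., AMS Chelsea, 2004.
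\bibitem{RO} O.~R\"ondigs and P.~A. {\O}stv{\ae}r, \emph{Slices of hermitian $K$-theory and Milnor's conjecture on quadratic forms}, Geom. Topol. 20 (2016).
\bibitem{RSO} O.~R\"ondigs, M.~Spitzweck and P.~A. {\O}stv{\ae}r, \emph{The first stable homotopy groups of motivic spheres}, Ann. of Math. 189 (2019).
\bibitem{Voevodsky} V.~Voevodsky, \emph{Motivic cohomology with $\ZZ/2$-coefficients}, Publ. Math. IH\'ES 98 (2003).
\bibitem{Wilson} G.~M. Wilson, \emph{The eta-inverted sphere over the rationals}, Algebr. Geom. Topol. 18 (2018).
\end{thebibliography}

\end{document}
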